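\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\textup{\textbf{(H)}}}
\newcommand{\cW}{\textup{\textbf{(W)}}}
\newcommand{\cE}{\textup{\textbf{(E)}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Slopes and injective modules over skew polynomial rings}
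\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be an automorphism of an arbitrary commutative Noetherian ring $R$. We give a necessary and sufficient condition for $S=R[\theta;\alpha]$ to have property $(\diamond)$, which requires the injective hulls of the simple modules to be locally Artinian. For complete semilocal $R$ the condition is a bound on the dimension of certain prime factors of $R$; this contains the theorem of Brown, Carvalho and Matczuk on $k[[X]]$. For a large class of one-dimensional domains it is equivalent to a skew Weierstrass preparation theorem. For the ring $\C\{X\}$ of convergent power series, $(\diamond)$ holds on both sides exactly when $\alpha$ is analytically conjugate to a rotation, and on just one side exactly when the multiplier of $\alpha$ lies off the unit circle.
\end{abstract}

\noindent{\it Keywords:} Injective hull, skew polynomial ring, difference module, Weierstrass preparation.

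\medskip
\noindent 2020 {\it Mathematics Subject Classification.} 16D50, 16P40, 16S36, 12H10, 37F50.

\section{Introduction}

\subsection{Motivating context}
A Noetherian ring satisfies \emph{left $(\diamond)$} if all finitely generated essential extensions of its simple left modules are Artinian. It satisfies $(\diamond)$ if the same is also true on the right. Let $R$ be a commutative Noetherian ring with an automorphism $\alpha$, and form $S=R[\theta;\alpha]$, where $\theta r=\alpha(r)\theta$. In three papers, Brown, Carvalho and Matczuk studied the problem of deciding when $S$ satisfies $(\diamond)$; see \cite[Question 2.1]{BCM3}. Their results closest to ours are these.

\begin{theorem}[Brown, Carvalho, Matczuk]\label{old}
Let $k$ be a field, $R$ a commutative Noetherian $k$-algebra and $\alpha$ a $k$-algebra automorphism.
\begin{enumerate}
\item[(1)] \cite[Theorem 1.4]{BCM2} If $R=k[[X]]$, then $S$ satisfies $(\diamond)$.
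\item[(2)] \cite[Theorem 5.4]{BCM1}, \cite[Theorem 1.1]{BCM3} If $S$ is a primitive domain, $R$ contains an uncountable field and $\mathrm{Spec}(R)$ is infinite, then $(\diamond)$ fails.
\item[(3)] \cite[Theorem 1.2]{BCM3} If $\mathrm{char}\,k\neq2$, $R=k[X]_{\langle X\rangle}$ and $\alpha(X)=qX$ with $q\in k^*$ not a root of unity, then $(\diamond)$ fails.
\end{enumerate}
\end{theorem}

Three issues were left open in \cite{BCM3}: the role of the uncountable field, the passage from the primitive factors of $S$ to $S$ itself, and the behaviour of semilocal domains of dimension one. We treat all three, without assuming that $R$ contains a field. We work on the left, which loses nothing because $S^{\mathrm{op}}\cong R[\theta;\alpha^{-1}]$.

\subsection{The general criterion}\label{introcrit}
Following Leroy and Matczuk \cite{LM}, a domain $D$ with an automorphism $\alpha$ is \emph{$\alpha$-special} if there is $0\neq a\in D$ such that each non-zero $\alpha$-stable ideal contains
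\[ N_j(a):=a\,\alpha(a)\cdots\alpha^{j-1}(a) \]
for some $j\geq1$. Call a prime $P$ of $R$ \emph{special} if, for some $n\geq1$, $\alpha^n(P)=P$ and $R/P$ is $\alpha^n$-special.

Suppose that $D$ is a Noetherian domain with finite spectrum, that is, semilocal of dimension at most one. Let $K$ be its quotient field and $\cO$ its normalisation. A polynomial $f=\sum f_i\theta^i\in K[\theta;\alpha]$ acts on $K$ as the difference operator $y\mapsto\sum f_i\alpha^i(y)$. Consider the following condition on $(D,\alpha)$.
\begin{itemize}
\item[\cH] Every non-zero $f\in K[\theta;\alpha]$ with $f(K)\neq K$ has a right factor $1+c_1\theta+\cdots+c_d\theta^d$ of positive degree with all $c_i\in\cO$.
\end{itemize}
The condition holds trivially when $D$ is a field. Our main result, proved in \S\ref{mainproof}, is:

\begin{theorem}\label{main}
For every commutative Noetherian ring $R$ and automorphism $\alpha$, the following are equivalent.
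\begin{enumerate}
\item[(1)] $S=R[\theta;\alpha]$ satisfies left $(\diamond)$.
\item[(2)] Every left primitive factor ring of $S$ satisfies left $(\diamond)$.
\item[(3)] For every special prime $P$, the domain $R/P$ has finite spectrum, and $(R/P,\alpha^n)$ satisfies \cH{} for one (equivalently, every) $n\geq1$ such that $\alpha^n$ fixes $P$ and each maximal ideal of the normalisation of $R/P$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) holds for each simple module separately (Corollary \ref{lift}), which answers \cite[Question 2.6]{BCM3}. We also remove all restrictions on the base field from the known criterion for affine algebras (Corollary \ref{jacobson}).

\subsection{Weierstrass preparation and complete rings}
Let $\cO$ be a discrete valuation ring with maximal ideal $\fm$ and automorphism $\alpha$. Write $\overline z$ for the image of $z\in\cO[\theta;\alpha]$ in $(\cO/\fm)[\theta;\alpha]$, and call $z$ \emph{unimodular} if $\overline z\neq0$. The skew form of Weierstrass preparation is the condition
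\begin{itemize}
\item[\cW] Every unimodular $z$ factorises in $\cO[\theta;\alpha]$ as $z=cb$, with $c$ monic and $\deg c=\deg\overline z$.
\end{itemize}
Its right-handed version for $k[[X]]$ is \cite[Lemma 6.8]{BCM2}, the key to Theorem \ref{old}(1). In \S\ref{prep} we show that \cW{} always implies \cH, and so extend that theorem to all dimensions.

\begin{theorem}\label{complete}
Let $R$ be a complete semilocal Noetherian ring and $\alpha$ any automorphism. Then $S$ satisfies left $(\diamond)$ if and only if it satisfies right $(\diamond)$, if and only if $\dim R/P\leq1$ for every special prime $P$. In particular:
\begin{enumerate}
\item[(1)] $S$ satisfies $(\diamond)$ whenever $\dim R\leq1$.
\item[(2)] If $k$ is a field, $R=k[[X_1,\dots,X_r]]$ and $\alpha$ is the $k$-algebra automorphism $X_i\mapsto q_iX_i$ with $q_i\in k^*$, then $S$ satisfies $(\diamond)$ if and only if $q_1^{m_1}=\cdots=q_r^{m_r}$ for some positive integers $m_i$.
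\end{enumerate}
\end{theorem}

In many cases preparation is also necessary.

\begin{theorem}\label{converse}
Let $D$ be a semilocal Noetherian domain of dimension one which is an algebra over a field $k$, and let $\alpha$ be a $k$-algebra automorphism of infinite order. Assume that either
\begin{enumerate}
\item[(i)] $\mathrm{char}\,k=0$ and $D/\fm$ is finite over $k$ for every maximal ideal $\fm$; or
\item[(ii)] $(D,\fm)$ is a discrete valuation ring with residue field $k$, and $\alpha$ acts on $\fm/\fm^2$ by a scalar which is not a root of unity.
\end{enumerate}
Then $D[\theta;\alpha]$ satisfies left $(\diamond)$ if and only if the normalisation of $D$ is a discrete valuation ring satisfying \cW.
\end{theorem}

Theorem \ref{old}(3) follows in a few lines, in every characteristic (Example \ref{rational}). We do not claim that \cH{} can be replaced by \cW{} outside cases (i) and (ii).

\subsection{$(\diamond)$ for convergent power series}
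Between $\C[X]_{\langle X\rangle}$ and $\C[[X]]$ lies the ring $\C\{X\}$ of convergent series. A germ $\phi=qX+\cdots\in\C\{X\}$ with $q\neq0$ is \emph{linearisable} if $h\circ\phi=qh$ for some $h=X+\cdots\in\C\{X\}$. In \S\ref{analytic} we prove:

\begin{theorem}\label{germs}
Let $R=\C\{X\}$ and $\alpha(g)=g\circ\phi$, with $\phi$ as above.
\begin{enumerate}
\item[(1)] If $|q|>1$, then $S$ satisfies left $(\diamond)$ but not right $(\diamond)$.
\item[(2)] If $|q|<1$, then $S$ satisfies right $(\diamond)$ but not left $(\diamond)$.
\item[(3)] If $|q|=1$, then $S$ satisfies both when $\phi$ is linearisable, and neither otherwise.
\end{enumerate}
\end{theorem}

We know of no earlier example of a Noetherian domain with $(\diamond)$ on one side only. Now take $\phi=e^{2\pi it}X+X^2$, where $t$ is a real irrational whose continued fraction convergents have denominators $d_n$. By the theorems of Brjuno and Yoccoz \cite{Y}, $\phi$ is linearisable if and only if $\sum_n d_n^{-1}\log d_{n+1}<\infty$. For this family, therefore, $(\diamond)$ is equivalent to the Brjuno condition.

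\section{Background results and notation}

\subsection{Notation}
The rings $R$ and $D$ are always commutative and Noetherian, and $D$ is a domain. Modules are left modules, and $E_S(V)$ is the injective hull of $V$. We write $S_n=R[\theta^n;\alpha^n]$, and keep the name $\alpha$ for automorphisms induced by $\alpha$. By the ascending chain condition, an ideal $I$ with $\alpha(I)\subseteq I$ satisfies $\alpha(I)=I$.

If $D$ has only finitely many height one primes, then the principal ideal theorem and prime avoidance show that $\dim D\leq1$, so that $D$ has finite spectrum. In that case the Krull--Akizuki theorem \cite[\S4.9]{HS} shows that $\cO$ is a semilocal principal ideal domain whose residue fields are finite over those of $D$. Note that $\cO$ need not be a finite $D$-module.

\subsection{Property $(\diamond)$}
Left $(\diamond)$ clearly passes to factor rings. We use two results of \cite{BCM1}, transferred to left modules.

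\begin{proposition}\label{known}
\begin{enumerate}
\item[(1)] \cite[Lemma 4.6]{BCM1} For each $n\geq1$, $S$ satisfies left $(\diamond)$ if and only if $S_n$ does.
\item[(2)] \cite[Theorem 3.4]{BCM1} Let $V$ be a simple $S$-module with annihilator $Q$. If $Q\neq(Q\cap R)S$, for instance if $\theta V=0$, then $E_S(V)$ is locally Artinian.
\end{enumerate}
\end{proposition}

Commutative Noetherian rings satisfy $(\diamond)$ by \cite{Matlis}. So by (1), $S$ satisfies $(\diamond)$ when $\alpha$ has finite order.

\subsection{Special domains}

\begin{lemma}\label{special}
\begin{enumerate}
\item[(1)] For $0\neq m\in\Z$, $D$ is $\alpha$-special if and only if it is $\alpha^m$-special.
\item[(2)] If $D$ is $\alpha$-special, then only finitely many of its height one primes have finite $\alpha$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The products $N_j(a)$ formed with $\alpha$ and with $\alpha^{-1}$ lie in the same $\alpha$-orbit, so we may take $m>0$. An element which serves for $\alpha^m$ also serves for $\alpha$. Conversely, let $a$ serve for $\alpha$, and let $I\neq0$ be $\alpha^m$-stable. The $\alpha$-stable ideal $\prod_{i=0}^{m-1}\alpha^i(I)\subseteq I$ contains some $N_{jm}(a)$. Hence $N_m(a)$ serves for $\alpha^m$.

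(2) The intersection of a finite orbit of height one primes contains some $N_j(a)$. So the orbit includes one of the finitely many primes minimal over $aD$.
\end{proof}

\section{Difference modules}\label{diff}

In this section $S=D[\theta;\alpha]$, $K$ is the quotient field of $D$, and $T=K[\theta,\theta^{-1};\alpha]$, a principal left and right ideal domain.

\subsection{Elementary lemmas}
A \emph{difference module} is a $T$-module $M$ with $\dim_KM<\infty$. A \emph{lattice} in $M$ is a finitely generated $D$-submodule which spans $M$ over $K$. By counting dimensions, every $\theta$-stable subspace of $M$ is a $T$-submodule. Hence $KN$ is a $T$-submodule for every $S$-submodule $N$, and an essential $T$-submodule of $M$ is also essential over $S$.

The field $K$ is a difference module, with $\theta$ acting as $\alpha$. So are $W\otimes U$ and $\Hom_K(W,U)$ when $W$ and $U$ are, with $\theta$ acting as $\theta\otimes\theta$ and as $h\mapsto\theta h\theta^{-1}$. Here tensor products are over $K$. For $0\neq f\in T$ we have the standard formulae
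\begin{equation}\label{ext}
\Ext^1_T(W,U)\cong\frac{\Hom_K(W,U)}{(\theta-1)\Hom_K(W,U)},\qquad \Ext^1_T(T/Tf,K)\cong K/f(K).
\end{equation}
The first comes from splitting an extension $K$-linearly, and the second from the obvious free resolution of $T/Tf$.

Part (1) of the next lemma is a version of \cite[Proposition 4.3]{BCM1}. Part (2) is what allows us to dispense with an uncountable field.

\begin{lemma}\label{finite}
Let $D$ be $\alpha$-special.
\begin{enumerate}
\item[(1)] Some difference module has an essential simple $S$-submodule.
\item[(2)] If some non-zero difference module $M$ is locally Artinian over $S$, then $D$ has finite spectrum.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With $a$ as in \S\ref{introcrit}, let $\theta$ act on $K$ by $\theta y=a^{-1}\alpha(y)$, so that $\theta^jy=N_j(a)^{-1}\alpha^j(y)$. A non-zero $S$-submodule $N$ meets $D$ in a non-zero ideal, which is stable under $a\theta=\alpha$. This ideal contains some $N_j(a)$, and hence $y=\alpha^{-j}(N_j(a))$. Thus $1=\theta^jy\in N$. So the submodule generated by $1$ is simple and essential.

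(2) Suppose not. By Lemma \ref{special}(2) there is a height one prime $\fp$ with infinite orbit. A non-zero $y\in D$ lies in only finitely many height one primes, so
\begin{equation}\label{escape}
\alpha^i(y)\in\fp\quad\text{for only finitely many }i\in\Z.
\end{equation}
Let $L$ be the $D$-span of a basis of $M$, and choose $0\neq b\in D$ with $\theta L\subseteq b^{-1}L$. Replacing $\fp$ by $\alpha^{-m}(\fp)$ with $m$ large, we may assume that $\alpha^i(b)\notin\fp$ for all $i\geq0$. Take $0\neq c\in\fp$, and let $N$ be the finitely generated $S$-module $Sc^{-1}L$. By (\ref{escape}), for large $n$,
\[ \theta^nN\subseteq\sum_{j\geq n}\alpha^j(c)^{-1}N_j(b)^{-1}L\subseteq L_\fp . \]
But $N\not\subseteq L_\fp$, so $\theta N\neq N$. Since $\theta$ acts injectively, the submodules $\theta^nN$ descend strictly, a contradiction.
\end{proof}

\subsection{Expanding modules}
Assume now that $D$ has finite spectrum. Let $J$ be the intersection of the non-zero primes of $D$, with $J=D$ if $D$ is a field. Then $J$ is non-zero and $\alpha$-stable, and every non-zero ideal contains a power of $J$. Thus for any two lattices $L,L'$ in a difference module, $J^mL\subseteq L'$ for some $m$.

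\begin{definition}
A difference module is \emph{expanding} if, for any two lattices $L$ and $L'$, we have $\theta^{-n}L\subseteq L'$ for all large $n$.
\end{definition}

If $D$ is a field, every difference module is expanding. In the setting of \cite{BCM2}, the next lemma identifies the simple expanding modules with the modules of type \textbf{(B)}, which are described there using \cite{BVO}.

\begin{lemma}\label{expand}
For a difference module $M$ the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is expanding.
\item[(b)] $M$ has finite length over $S$.
\item[(c)] $M$ is spanned over $K$ by an Artinian $S$-submodule.
\item[(d)] $\theta^{-d}L\subseteq JL$ for some lattice $L$ and some $d\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)$\Rightarrow$(b): It suffices to show that every $S$-submodule $N$ equals $KN$. Choose a basis of $KN$ inside $N$, extend it to a basis of $M$, and let $L'$ be the $D$-span of the latter. If $x\in KN$ and $n$ is large, then $\theta^{-n}x\in L'\cap KN\subseteq N$. So $x\in N$.

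(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d): We may assume that $D$ is not a field. Among the lattices contained in the given Artinian submodule, choose $L$ with $SL$ minimal. Then $SL=SJL=JSL$. Hence $L\subseteq JL+J\Lambda$, where $\Lambda=\sum_{i=1}^d\theta^iL$ for some $d\geq1$. By Nakayama's lemma $L\subseteq J\Lambda$. It follows that $\theta^{-1}\Lambda\subseteq\Lambda$, and then that $\theta^{-d}\Lambda=\sum_{i=0}^{d-1}\theta^{-i}L\subseteq J\Lambda$.

(d)$\Rightarrow$(a): Put $\Lambda=\sum_{i=0}^{d-1}\theta^{-i}L$. Given lattices $L_1,L_2$, choose $m$ with $J^mL_1\subseteq L$, and $0\neq c\in J^m$. For large $n$,
\[ c\,\theta^{-n}L_1\subseteq\theta^{-n}(J^mL_1)\subseteq\theta^{-n}L\subseteq J^{\lfloor n/d\rfloor}\Lambda\subseteq cL_2.\qedhere \]
\end{proof}

We shall need the following auxiliary condition on $(D,\alpha)$.
\begin{itemize}
\item[\cE] Every difference module with an essential expanding submodule is expanding.
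\end{itemize}

\section{Injective hulls of simple $S$-modules}

\subsection{The structure of the hull}
We return to arbitrary $R$ and $S=R[\theta;\alpha]$. Fix a simple $S$-module $V$ with $\theta V\neq0$, and put $E=E_S(V)$. Choose $x\in V$ such that $P=\Ann_R(x)$ is prime. Let $F_j$ be the set of elements of $E$ killed by $P^j$, and put $F=\bigcup_jF_j$ and $V_0=V\cap F$. Part (3) below is in essence due to Leroy and Matczuk \cite{LM}.

\begin{lemma}\label{hull}
\begin{enumerate}
\item[(1)] The orbit of $P$ has finite length $n$, and $I:=\bigcap_i\alpha^i(P)$ equals $\Ann_R(V)$.
\item[(2)] $F$ is an $S_n$-module on which $\theta^n$ and the elements of $R\setminus P$ act bijectively, and $E=\bigoplus_{i=0}^{n-1}\theta^iF$. Moreover $V_0=S_nx\subseteq F_1$ is a simple essential $S_n$-submodule of $F$.
\item[(3)] $P$ is special.
\end{enumerate}
\end{lemma}
\begin{proof}
Every non-zero submodule of $E$ contains $V$. The kernel of the normal element $\theta$ on $E$ is a submodule, so it is zero. Also $\theta E=E$, since $\theta$ is regular and $E$ is injective.

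(1) We have $\Ann_R(\theta^ix)=\alpha^i(P)$. As $V=S\theta x$, we get $x\in\sum_{i=1}^mR\theta^ix$ for some $m$, and so $\prod_{i=1}^m\alpha^i(P)\subseteq P$. Hence $\alpha^i(P)\subseteq P$ for some $i\geq1$, and equality follows. The last claim holds because $V=\sum_{i\geq0}R\theta^ix$.

(2) The Rees ring of the ideal $IS$ is a skew polynomial ring over the Rees ring of $I$, so it is Noetherian and the Artin--Rees lemma applies. If $M\subseteq E$ is a finitely generated submodule containing $V$, then $I^jM\cap V\subseteq IV=0$ for large $j$, and so $I^jM=0$. Next, the elements of $E$ killed by some element of $R\setminus\bigcup_i\alpha^i(P)$ form an $S$-submodule. It does not contain $x$, so it is zero.

Thus each associated prime of the $R$-module $E$ contains one member of the orbit of $P$ and is contained in a member of that orbit. The members of a finite orbit are incomparable, so each associated prime belongs to the orbit.

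As $S$ is a free right $R$-module, $E$ is injective over $R$. By \cite{Matlis}, $E=\bigoplus_{i=0}^{n-1}E^{(i)}$, where $E^{(i)}$ is a direct sum of copies of $E_R(R/\alpha^i(P))$. The elements of $R\setminus\alpha^i(P)$ act bijectively on $E^{(i)}$, and $E^{(i)}$ consists of the elements of $E$ killed by a power of $\alpha^i(P)$. Hence $E^{(i)}=\theta^iF$ and $\theta^nF=F$. For an $S_n$-submodule $N$ of $F$ we now have
\begin{equation}\label{contract}
SN=\bigoplus_{i=0}^{n-1}\theta^iN,\qquad SN\cap F=N.
\end{equation}
If $N\neq0$ then $V\subseteq SN$, so $V_0\subseteq N$. Therefore $V_0$ is simple and essential, and $V_0=S_nx$ is killed by $P$.

(3) Put $D=R/P$ and $\tau=\theta^n$, and form the products $N_j$ using $\alpha^n$. The simple $D[\tau;\alpha^n]$-module $V_0$ is torsion free over $D$, and is not isomorphic to $D[\tau;\alpha^n]$. So there is a least $d\geq1$ such that $x,\tau x,\dots,\tau^dx$ are dependent over $D$. Let $L=\bigoplus_{i<d}D\tau^ix$, and choose $0\neq a\in D$ with $a\tau L\subseteq L$. Then $N_j(a)\tau^jL\subseteq L$ for all $j$.

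If $\mathfrak a$ is a non-zero $\alpha^n$-stable ideal of $D$, then $\mathfrak aV_0=V_0$. So $x\in\mathfrak a\sum_{j=0}^m\tau^jL$ for some $m\geq1$. Thus $N_m(a)x\in\mathfrak aL$, which gives $N_m(a)\in\mathfrak a$.
\end{proof}

\subsection{Reduction to domains with finite spectrum}
Keep $D=R/P$ and $\tau=\theta^n$, and apply the terminology of \S\ref{diff} to $(D,\alpha^n)$. By Lemma \ref{hull}(2), $F_1$ is a module over $T=K[\tau,\tau^{-1};\alpha^n]$. For $0\neq y\in F_1$ the module $D[\tau;\alpha^n]y$ contains the simple module $V_0$, so it is not free. Hence $\dim_KTy<\infty$, and $F_1$ is a directed union of difference modules.

\begin{proposition}\label{reduce}
The following are equivalent.
\begin{enumerate}
\item[(a)] $E_S(V)$ is locally Artinian.
\item[(b)] $E_{S/IS}(V)$ is locally Artinian.
\item[(c)] $D$ has finite spectrum, and every difference module contained in $F_1$ is expanding.
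\end{enumerate}
These statements hold if $D$ has finite spectrum and $(D,\alpha^n)$ satisfies \cE.
\end{proposition}
\begin{proof}
The module $E_{S/IS}(V)$ is the annihilator of $I$ in $E$. So (a) implies (b).

(b)$\Rightarrow$(c): We have $F_1\subseteq E_{S/IS}(V)$, so $F_1$ is locally Artinian over $S_n$ by (\ref{contract}). Now apply Lemmas \ref{hull}(3), \ref{finite}(2) and \ref{expand}.

(c)$\Rightarrow$(a): We describe the layers of $F$ as in Rosenberg and Zelinsky \cite[Lemma 1]{RZ}, a route suggested in \cite[\S2.3]{BCM3}. Fix $j\geq1$. Then $G=K\otimes_DP^j/P^{j+1}$ is a difference module, with $\tau$ induced by $\alpha^n$. The image $\Lambda$ of $P^j/P^{j+1}$ in $G$ is a lattice with $\tau\Lambda=\Lambda$.

Each $y\in F_{j+1}$ defines a $K$-linear map $h_y:G\to F_1$, with $h_y(p)=py$ for $p\in P^j$. We have $h_{\tau y}=\tau h_y\tau^{-1}$, and $h_y=0$ exactly when $y\in F_j$. This gives an embedding of $S_n$-modules
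\[ F_{j+1}/F_j\hookrightarrow\Hom_K(G,F_1)=\bigcup_M\Hom_K(G,M), \]
where $M$ runs through the difference modules in $F_1$.

Let $L$ be a lattice in such an $M$, and let $0\neq c\in J$. By (c), $\tau^{-d}L\subseteq cL$ for some $d\geq1$. Since $\tau\Lambda=\Lambda$, the lattice $L'=\{h:h(\Lambda)\subseteq L\}$ in $\Hom_K(G,M)$ satisfies $\tau^{-d}L'\subseteq cL'$. By Lemma \ref{expand}, $\Hom_K(G,M)$ has finite length over $S_n$, as does $M$.

So $F_1$ and all the $F_{j+1}/F_j$ are locally Artinian over the Noetherian ring $S_n$, and hence so is $F$. The same holds for $\theta^iF$, since $\theta^i$ normalises $S_n$, and so for $E$. Finally, finitely generated $S$-modules are finitely generated over $S_n$, and (a) follows.

For the last assertion, $KV_0=Tx$ is expanding by Lemma \ref{expand}. It is an essential submodule of every non-zero difference module in $F_1$, so \cE{} gives (c).
\end{proof}

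\begin{corollary}\label{lift}
Let $V$ be any simple $S$-module and $Q=\Ann_S(V)$. If $E_{S/Q}(V)$ is locally Artinian, then so is $E_S(V)$.
\end{corollary}
\begin{proof}
By Proposition \ref{known}(2) we may assume that $Q=(Q\cap R)S$. Then $\theta V\neq0$ and $Q=IS$, so Proposition \ref{reduce} applies.
\end{proof}

\begin{corollary}\label{Ecrit}
Let $D$ have finite spectrum. Then $D[\theta;\alpha]$ satisfies left $(\diamond)$ if and only if $(D,\alpha)$ satisfies \cE.
\end{corollary}
\begin{proof}
Every prime of $D$ is zero or maximal, and \cE{} holds for fields. So \cE{} is sufficient, by Propositions \ref{known}(2) and \ref{reduce}.

Conversely, assume left $(\diamond)$, and let $N$ be an essential expanding submodule of $M$. Over $D[\theta;\alpha]$, $N$ has finite length and is essential in $M$. So $M$ embeds in a finite direct sum of injective hulls of simple modules, and is locally Artinian. By Lemma \ref{expand}, $M$ is expanding.
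\end{proof}

\section{$(\diamond)$ for $S$ via the slopes of $T$-modules}

\subsection{Slopes}\label{slopes}
In \S\S\ref{slopes} and \ref{equivs} we use the notation of \S\ref{diff}, and assume that $D$ has finite spectrum and that $\alpha$ fixes each maximal ideal of $\cO$. Let $\mathcal V$ be the finite set of valuations $K^*\twoheadrightarrow\Z$ belonging to the non-zero primes of $\cO$. Thus $v\circ\alpha=v$ for $v\in\mathcal V$. For a matrix or vector $A$, let $v(A)$ be the least valuation of an entry.

Choose a basis of a difference module $M\neq0$, and write $\theta^{-n}y=A_n\alpha^{-n}(y)$ on coordinate columns. Then $A_{n+m}=A_n\alpha^{-n}(A_m)$, so $v(A_n)$ is superadditive. We may therefore define the \emph{slope}
\[ \mu_v(M):=\lim_{n\to\infty}\frac{v(A_n)}n=\sup_{n\geq1}\frac{v(A_n)}n. \]
It is finite because $v(\det A_n)=n\,v(\det A_1)$. A change of basis alters $v(A_n)$ by a bounded amount, so does not affect $\mu_v(M)$. Put $\mu_v(0)=\infty$.

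Parts (1) and (2) below are standard facts about Newton polygons; compare \cite[Chapter 14]{Ked}. We include proofs because $K$ is not complete.

\begin{lemma}\label{slope}
\begin{enumerate}
\item[(1)] $\mu_v(M\otimes M')=\mu_v(M)+\mu_v(M')$, and $\mu_v(M)=\min\{\mu_v(N),\mu_v(M/N)\}$ for every submodule $N$.
\item[(2)] If $f=1+c_1\theta+\cdots+c_d\theta^d$ has degree $d\geq1$, then $\mu_v(T/Tf)=\min_iv(c_i)/i$.
\item[(3)] $M$ is expanding if and only if $\mu_v(M)>0$ for all $v\in\mathcal V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim holds because $v$ is additive on Kronecker products. In a basis adapted to $N$,
\[ A_n=\begin{pmatrix}B_n&Z_n\\0&C_n\end{pmatrix},\qquad Z_n=\sum_{i=0}^{n-1}B_i\,\alpha^{-i}(Z_1)\,\alpha^{-i-1}(C_{n-1-i}). \]
So $\mu_v(M)$ is at most the stated minimum. If $\lambda$ is less than that minimum, then $v(B_i)-i\lambda$ and $v(C_i)-i\lambda$ are bounded below. Hence so is $v(A_n)-n\lambda$, and $\mu_v(M)\geq\lambda$.

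(2) Let $\lambda=\min_iv(c_i)/i$, and let $e_n$ be the image of $\theta^{-n}$ in $T/Tf$. Then $e_0,\dots,e_{d-1}$ is a basis, and
\begin{equation}\label{rec}
e_n=-\sum_{i=1}^d\alpha^{-n}(c_i)e_{n-i}.
\end{equation}
Define $w(\sum_{j<d}y_je_j)=\min_j(v(y_j)+j\lambda)$. By induction $w(e_n)\geq n\lambda$ for $n\geq0$, with equality for $n<d$.

We claim that equality holds infinitely often. Otherwise let $m\geq d-1$ be the last index where it holds, and let $s$ be the largest $i$ with $v(c_i)=i\lambda$. In (\ref{rec}) with $n=m+s$, the term $i=s$ has $w$-value $n\lambda$, and every other term has a larger value. So equality holds at $m+s$, a contradiction. The columns of $A_n$ are the coordinates of $e_n,\dots,e_{n+d-1}$, and (2) follows.

(3) If $M\neq0$ is expanding, then $A_n$ has entries in $J$ for large $n$, so every slope is positive. Conversely, suppose that every slope is positive, and take $0\neq c\in J$. For some $n\geq1$ we have $A_n=cB$ with $B$ a matrix over $\cO$. For some $m$, the entries of $B$ lie in
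\[ G=\{y\in\cO:J^my\subseteq D\}. \]
This is an $\alpha$-stable finitely generated $D$-module consisting of integral elements. So the ring $D'=D[G]$ is $\alpha$-stable and finite over $D$. The $D'$-span $L$ of the basis is then a lattice with $\theta^{-n}L\subseteq cL$, and Lemma \ref{expand} applies.
\end{proof}

\subsection{Equivalent conditions in dimension one}\label{equivs}
Condition (c) below refines the $\Ext$ criterion of \cite[Theorem 6.6]{BCM2}.

\begin{theorem}\label{dimone}
The following are equivalent.
\begin{enumerate}
\item[(a)] $D[\theta;\alpha]$ satisfies left $(\diamond)$.
\item[(b)] $\mu_v(M)=\mu_v(\soc_TM)$ for all difference modules $M$ and all $v\in\mathcal V$.
\item[(c)] If $W$ and $U$ are simple difference modules and $\mu_v(W)<\mu_v(U)$ for some $v\in\mathcal V$, then $\Ext^1_T(W,U)=0$.
\item[(d)] $(D,\alpha)$ satisfies \cH.
\end{enumerate}
\end{theorem}
\begin{proof}
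(a)$\Rightarrow$(b): Let $U=\soc_TM$, and suppose that $\mu_v(M)<\mu_v(U)$. Choose $m\geq1$ with $m\mu_v(U)\geq m\mu_v(M)+1$. Let $T_m=K[\theta^m,\theta^{-m};\alpha^m]$, and write $\mu'$ for slopes over $T_m$. Thus $\mu'=m\mu$ on $T$-modules.

Let $N$ be a $T_m$-submodule of $M$ maximal with $N\cap U=0$, so that $U$ embeds as an essential $T_m$-submodule of $M/N$. The $T$-submodule $\bigcap_{i=0}^{m-1}\theta^iN$ meets $U$ trivially, so it is zero. Hence $M$ embeds in $\bigoplus_iM/\theta^iN$. Each summand has the same slopes as $M/N$, since its matrices are obtained from those of $M/N$ by applying $\alpha^i$. By Lemma \ref{slope}(1), $\mu'_v(M/N)=m\mu_v(M)$.

By weak approximation there is $c\in K^*$ with $v(c)=\lfloor-m\mu_v(M)\rfloor$ and with $u(c)>-m\mu_u(U)$ for all other $u\in\mathcal V$. Let $K_c$ be the $T_m$-module $K$ with $\theta^{-m}y=c\,\alpha^{-m}(y)$; its slope at any $u\in\mathcal V$ is $u(c)$. Then $U\otimes K_c$ is essential in $(M/N)\otimes K_c$ and has all its slopes positive, whereas $\mu'_v((M/N)\otimes K_c)\leq0$. By Lemma \ref{slope}(3), \cE{} fails for $(D,\alpha^m)$. This contradicts Corollary \ref{Ecrit} and Proposition \ref{known}(1).

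(b)$\Rightarrow$(a): An essential submodule contains the socle. So \cE{} holds by Lemma \ref{slope}, and Corollary \ref{Ecrit} applies.

(b)$\Rightarrow$(c): A non-split extension with submodule $U$ and factor $W$ would have socle $U$ and slope $\mu_v(W)$ at $v$.

(c)$\Rightarrow$(b): Choose a submodule $N\supseteq\soc_TM$ maximal with $\mu_v(N)=\mu_v(\soc_TM)$. If $N\neq M$, let $W=N'/N$ be a simple submodule of $M/N$. By maximality, $\mu_v(W)<\mu_v(N)\leq\mu_v(U)$ for each composition factor $U$ of $N$. So $\Ext^1_T(W,N)=0$, and $N$ has a simple complement in $N'$. This is impossible, as $N$ contains the socle.

(b)$\Rightarrow$(d): Let $0\neq f\in K[\theta;\alpha]$ with $f(K)\neq K$. By (\ref{ext}) there is a non-split sequence
\[ 0\longrightarrow K\longrightarrow M\longrightarrow T/Tf\longrightarrow0. \]
Take a submodule $N$ maximal with $N\cap K=0$. Then $M/N$ has socle $K$, so all its slopes are $0$. Hence $M/(N+K)$ is a non-zero factor of $T/Tf$ with non-negative slopes. Write it as $T/Tg$, where $f\in Tg$ and $g=1+c_1\theta+\cdots+c_d\theta^d$ has positive degree. By Lemma \ref{slope}(2), every $c_i$ is in $\cO$. Comparing lowest terms shows that $f\in K[\theta;\alpha]g$.

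(d)$\Rightarrow$(c): If $\alpha$ has finite order then (a) holds, and hence (c). Otherwise $T$ is simple \cite[Theorem 1.8.5]{McCR}, and we recall why every difference module $M$ is then cyclic. By induction on length, $M=Ty+Y$ with $Y$ simple. As $Y$ is faithful and $\Ann_T(y)\neq0$, there is $y'\in Y$ with $\Ann_T(y)y'\neq0$. Then $T(y+y')$ contains $Y$, and so equals $M$.

Let $W$ and $U$ be simple with $\Ext^1_T(W,U)\neq0$. Put $U^*=\Hom_K(U,K)$, and write $W\otimes U^*\cong T/Tf$ with $0\neq f\in K[\theta;\alpha]$. Since $\Hom_K(W\otimes U^*,K)\cong\Hom_K(W,U)$, (\ref{ext}) gives $f(K)\neq K$. By \cH{} and Lemma \ref{slope}(2), $W\otimes U^*$ has a non-zero factor $Y$ with non-negative slopes. The corresponding $T$-homomorphism $W\to Y\otimes U$ is non-zero, hence injective. So $\mu_v(W)\geq\mu_v(Y)+\mu_v(U)\geq\mu_v(U)$ for all $v$.
\end{proof}

\subsection{Proof of the general criterion}\label{mainproof}

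\begin{proof}[Proof of Theorem \ref{main}]
Statements (1) and (2) are equivalent by Corollary \ref{lift}.

Assume (1), and let $P$ be special. Put $D=R/P$. Whenever $\alpha^n(P)=P$, the factor $D[\theta^n;\alpha^n]$ of $S_n$ satisfies left $(\diamond)$. The two parts of Lemma \ref{finite} show that $D$ has finite spectrum. Theorem \ref{dimone} then gives \cH{} for every $n$ as in (3).

Conversely, assume (3) with one exponent for each $P$, and let $V$ be a simple $S$-module. By Proposition \ref{known}(2) we may assume that $\theta V\neq0$. Take $P$ and $n$ as in Lemma \ref{hull}, and put $D=R/P$. As $P$ is special, $D$ has finite spectrum, and by Theorem \ref{dimone} $D[\theta^m;\alpha^m]$ satisfies left $(\diamond)$ for some multiple $m$ of $n$. By Proposition \ref{known}(1) and Corollary \ref{Ecrit}, $(D,\alpha^n)$ satisfies \cE. So $E_S(V)$ is locally Artinian by Proposition \ref{reduce}.
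\end{proof}

For affine algebras over a field which is uncountable or has characteristic $0$, the next result is due to Brown, Carvalho and Matczuk; see \cite[Theorem 2.7]{BCM3}.

\begin{corollary}\label{jacobson}
Let $R$ be a Noetherian Jacobson ring. Then $S$ satisfies left $(\diamond)$ if and only if every simple $S$-module has finite length over $R$. If $R$ is affine over an arbitrary field $k$ and $\alpha$ is $k$-linear, this means that every simple $S$-module is finite dimensional.
\end{corollary}
\begin{proof}
Only simple modules $V$ with $\theta V\neq0$ need attention, so we use the notation of Lemma \ref{hull}. If left $(\diamond)$ holds, then $R/P$ is a Jacobson domain with finite spectrum, and hence a field. So $V_0$ is finite dimensional over $R/P$, and $V=\bigoplus_{i<n}\theta^iV_0$ has finite length over $R$. Conversely, if $V$ has finite length over $R$, then $P$ is maximal and Proposition \ref{reduce} applies. The last sentence follows from the Nullstellensatz.
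\end{proof}

\section{Weierstrass preparation}\label{prep}

\subsection{Sufficiency of \cW}
Let $D$ have finite spectrum, and suppose that $\cO$ is a discrete valuation ring with valuation $v$. Write $\mu=\mu_v$. Every non-zero left ideal of $T$ has a unimodular generator $z\in\cO[\theta;\alpha]$ with non-zero constant term. For such $z$, Lemma \ref{slope}(2) gives
\begin{equation}\label{typeB}
\mu(T/Tz)>0\iff\deg\overline z=0.
\end{equation}

\begin{proposition}\label{suff}
If $(\cO,\alpha)$ satisfies \cW, then $D[\theta;\alpha]$ satisfies left $(\diamond)$, and so $(D,\alpha)$ satisfies \cH.
\end{proposition}
\begin{proof}
We verify \cE. Let $N$ be an essential expanding submodule of $M$, and suppose that $\mu(M)\leq0$. By Lemma \ref{slope}(1), some cyclic submodule $T/Tz$ of $M$, with $z$ as above, has slope at most $0$. By (\ref{typeB}) and \cW, $z=cb$ with $c$ monic of positive degree and with non-zero constant term. So $M$ has a non-zero submodule $Y\cong Tb/Tz\cong T/Tc$.

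As $c$ is monic over $\cO$, $Y$ is spanned by a finitely generated $\cO$-submodule $L$ with $\theta L\subseteq L$. In an $\cO$-basis of $L\cap N$, every positive power of $\theta$ on $Y\cap N\neq0$ has a matrix over $\cO$. Since $\theta^n\theta^{-n}=1$, the matrices $A_n$ of $Y\cap N$ satisfy $v(A_n)\leq0$. This contradicts $\mu(Y\cap N)\geq\mu(N)>0$.
\end{proof}

Case (i) of the next lemma extends \cite[Lemma 6.8]{BCM2}. For $|q|>1$, case (ii) is a form of the classical factorisation of $q$-difference operators due to Adams, Birkhoff and Guenther; see Sauloy \cite{Sau}, and see Di Vizio \cite{DV} for factorisations when $|q|=1$. We adapt the Banach algebra proof of Weierstrass division \cite{GR}, which handles all these cases together.

\begin{lemma}\label{weier}
Condition \cW{} holds if either
\begin{enumerate}
\item[(i)] $\cO$ is a complete discrete valuation ring and $\alpha$ is any automorphism; or
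\item[(ii)] $\cO=\C\{X\}$ and $\alpha(g)(X)=g(qX)$, where $|q|\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<\rho<1$, define $\|a\|=\rho^{v(a)}$ in case (i), and $\|\sum a_jX^j\|=\sum|a_j|\rho^j$ in case (ii). The elements of finite norm form a complete normed ring $\mathcal A\subseteq\cO$, and $\|\alpha^{-1}(a)\|\leq\|a\|$.

Write the unimodular polynomial $z$ as $\sum\theta^iz_i$, and let $n=\deg\overline z$. Multiplying on the right by a unit, we may assume that $z_n=1$. As $\rho\to0$, all $\|z_i\|$ stay bounded, and $\|z_i\|\to0$ for $i>n$. So we can choose first $t$ large and then $\rho$ small so that
\[ \sum_{i\neq n}\|z_i\|t^i\leq t^n/4. \]

Let $\mathcal B$ consist of the series $g=\sum_{i\geq0}\theta^ia_i$ with $a_i\in\mathcal A$ and $\|g\|:=\sum\|a_i\|t^i<\infty$. It is a complete normed ring under the product $(\theta^ia)(\theta^ja')=\theta^{i+j}\alpha^{-j}(a)a'$. Define $\pi(g)=\sum_{i\geq n}\theta^{i-n}a_i$, so that $\|\pi(g)\|\leq t^{-n}\|g\|$.

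Put $\epsilon=z-\theta^n$. The map $u\mapsto1-\pi(\epsilon u)$ is a contraction of $\mathcal B$ with constant $1/4$. Its fixed point $u$ satisfies $\|u\|\leq4/3$ and $\|u-1\|\leq1/3$, so $u$ is a unit. Moreover $\pi(zu)=u+\pi(\epsilon u)=1$. Hence
\[ c:=zu=\theta^n+r,\qquad\deg r<n,\qquad\|r\|\leq\|\epsilon u\|\leq t^n/3. \]

Polynomial division gives $z=cb+s$, where $b$ and $s$ are polynomials in $\mathcal B$ and $\deg s<n$. Let $g=u^{-1}-b$, so that $cg=s$. Then $0=\pi(cg)=g+\pi(rg)$, whence $\|g\|\leq\|g\|/3$. So $g=0$ and $z=cb$.
\end{proof}

\subsection{Complete coefficient rings}

\begin{proof}[Proof of Theorem \ref{complete}]
Every prime factor $R/P$ is a complete local domain. If it has dimension one, then its normalisation is a complete discrete valuation ring \cite[Theorem 4.3.4]{HS}. In that case \cH{} holds for every automorphism, by Lemma \ref{weier} and Proposition \ref{suff}. So Theorem \ref{main} gives the stated criterion for left $(\diamond)$. By Lemma \ref{special}(1), $\alpha$ and $\alpha^{-1}$ have the same special primes, so the same criterion governs right $(\diamond)$. Statement (1) is now clear.

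For (2), suppose first that all the $q_i^{m_i}$ equal $q$, and put $Y_i=X_i^{m_i}$. Let $P$ be special with $\dim R/P\geq2$. By Lemma \ref{special}(2), only finitely many primes $P_1,\dots,P_s$ of height one over $P$ have finite orbit. None of $P,P_1,\dots,P_s$ is maximal, so none contains all the $Y_i$. By homogeneous prime avoidance \cite[Lemma 1.5.10]{BH}, some form $h\in k[Y_1,\dots,Y_r]$ of positive degree $e$ lies in none of these primes. But $\alpha(h)=q^eh$. So a prime minimal over the proper ideal $P+hR$ has finite orbit, and it has height one over $P$. This is a contradiction, and $(\diamond)$ holds.

Now suppose that no such $m_i$ exist. After renumbering, $q_1^a\neq q_2^b$ for all positive integers $a,b$. It suffices to show that the two-dimensional factor $k[[X_1,X_2]]$ is $\alpha$-special. Let $\fm$ be its maximal ideal and $I$ a non-zero $\alpha$-stable ideal.

For $g\in I$ and $\lambda\in k$, let $g_\lambda$ be the sum of those terms of $g$ on which $\alpha$ acts by $\lambda$. As $\alpha$ is diagonalisable modulo each $\fm^j$, we have $g_\lambda\in\bigcap_j(I+\fm^j)=I$. Choose $g$ and $\lambda$ with $g_\lambda\neq0$. By the hypothesis on $q_1$ and $q_2$, the monomials occurring in $g_\lambda$ are totally ordered by divisibility. So $g_\lambda$ is a monomial times a unit, and $I$ contains a power of $X_1X_2$. Thus $I$ contains some $N_j(X_1X_2)$, as required.
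\end{proof}

\subsection{Necessity of \cW}
Assume the hypotheses of Theorem \ref{converse}, and let $v$ be the valuation belonging to a maximal ideal of $\cO$ fixed by $\alpha$. Hats denote completion at $v$; thus $\widehat U=\widehat K\otimes U$, and we put $\widehat T=\widehat K[\theta,\theta^{-1};\alpha]$. Clearly $\mu_v(\widehat U)=\mu_v(U)$.

The residue field of $v$ is finite and separable over $k$. By Hensel's lemma $\widehat K=\kappa((X))$, where $\kappa$ is the algebraic closure of $k$ in $\widehat K$. In particular $\alpha(\kappa)=\kappa$. Let $\Omega=\widehat K\,dX$, with $\theta(g\,dX)=\alpha(g)\,d(\alpha(X))$. Since $d\alpha(X)/dX$ is a unit, $\mu_v(\Omega)=0$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(1)] Let $Y=\widehat K^d$, with $\theta y=A\alpha(y)$ and $A\in\mathrm{GL}_d(\widehat K)$. If $A'\in\mathrm{GL}_d(K)$ is close enough to $A$, then the module $U=K^d$ with $\theta y=A'\alpha(y)$ satisfies $\widehat U\cong Y$.
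\item[(2)] Let $U$ and $W$ be difference modules over $K$. If there is a non-zero $\widehat T$-homomorphism $\sigma:\widehat U\to\widehat W\otimes_{\widehat K}\Omega$, then $\Ext^1_T(W,U)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $m\geq1$ such that $\beta=\alpha^m$ is trivial on $\kappa$ and one of the following holds, where $\tau=\theta^m$.
\begin{itemize}
\item $\beta(X)=qX+\cdots$ with $q\in\kappa$ not a root of unity. Put $\Delta=\tau$ and $\lambda_j=q^j$.
\item $\mathrm{char}\,k=0$ and $\beta(X)=X+\gamma X^{l+1}+\cdots$ with $l\geq1$ and $\gamma\in\kappa^*$. Put $\Delta=X^{-l}(\tau-1)$ and $\lambda_j=j\gamma$.
\end{itemize}
In both cases $\Delta$ preserves $X^j\widehat\cO$ and acts on $X^j\widehat\cO/X^{j+1}\widehat\cO$ as $\lambda_j$, and the $\lambda_j$ are distinct.

A non-zero $f\in\widehat K[\tau;\beta]$ can be written as $X^p\sum a_i\Delta^i$, with $p\in\Z$, all $a_i\in\widehat\cO$ and some $a_i$ a unit. Then $X^{-p}f$ acts on $X^j\widehat\cO/X^{j+1}\widehat\cO$ as $\sum a_i(0)\lambda_j^i$, which is non-zero for large $j$. By completeness,
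\begin{equation}\label{onto}
f(X^j\widehat\cO)=X^{j+p}\widehat\cO\quad\text{for all large }j.
\end{equation}

Let $\theta$ act on $M_d(\widehat K)$ by $\Phi\mapsto A\alpha(\Phi)A^{-1}$. We claim that there are constants $s,e$ such that
\begin{equation}\label{solve}
\text{if }v(\Psi)\geq s,\text{ then }\Psi=(\theta-1)\Phi\text{ for some }\Phi\text{ with }v(\Phi)\geq v(\Psi)-e.
\end{equation}
As $\tau-1=(\theta-1)(1+\theta+\cdots+\theta^{m-1})$, it is enough to prove this with $\tau$ in place of $\theta$. In coordinates, $\tau-1$ is a square matrix $C\tau-1$ over the Ore domain $\widehat K[\tau;\beta]$, with $C$ a matrix over $\widehat K$. Considering lowest terms shows that it is not a zero divisor, so it is invertible over the quotient division ring. Clearing denominators, $(C\tau-1)G=f\cdot1$ for some matrix $G$ over $\widehat K[\tau;\beta]$ and some $f\neq0$. Since $G$ lowers valuations by a bounded amount, (\ref{solve}) follows from (\ref{onto}).

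Now let $A'=(1+Z)A$ with $v(Z)\geq\max\{s,e+1\}$. Put $\Phi_0=1$, and use (\ref{solve}) to choose successively $\Phi_{j+1}$ with $(\theta-1)\Phi_{j+1}=\Phi_jZ$ and $v(\Phi_{j+1})\geq j+1$. Then $\Phi=\sum_j\Phi_j$ is invertible and $(\theta-1)\Phi=\Phi Z$. This says that $A\alpha(\Phi)=\Phi A'$, so $\Phi$ is an isomorphism $\widehat U\to Y$.

(2) The residue of a differential does not depend on the uniformiser \cite[Chapter II]{Serre}. Hence $\res(\theta\omega)=\alpha(\res\omega)$ for $\omega\in\Omega$. The map $h\mapsto\mathrm{tr}(\sigma h)$ is a non-zero, and so surjective, $\widehat T$-homomorphism $\Hom_{\widehat K}(\widehat W,\widehat U)\to\Omega$. Therefore
\[ \ell(h)=\mathrm{Tr}_{\kappa/k}\,\res\,\mathrm{tr}(\sigma h) \]
is a non-zero $\theta$-invariant additive map with open kernel. It cannot vanish on the dense subgroup $\Hom_K(W,U)$, but it does vanish on $(\theta-1)\Hom_K(W,U)$. Now apply (\ref{ext}).
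\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Sufficiency is Proposition \ref{suff}. So assume left $(\diamond)$.

\emph{Step 1: $\cO$ is local.} For this step, replace $\alpha$ by a power which fixes every maximal ideal of $\cO$. Suppose that $u\neq v$ are in $\mathcal V$. By Lemma \ref{local}(1) and weak approximation, there is $A'\in K^*$ with $u(A')<0$ such that the corresponding one-dimensional module $U$ has completion $\Omega$ at $v$. Then $\Ext^1_T(K,U)\neq0$ by Lemma \ref{local}(2). But $\mu_u(K)=0<-u(A')=\mu_u(U)$, contradicting Theorem \ref{dimone}(c).

\emph{Step 2: if $p$ is unimodular with non-zero constant term and $W=T/Tp$ is simple, then $\deg\overline p$ is $0$ or $\deg p$.} Suppose that $0<\deg\overline p<\deg p$. Then $\mu(W)\leq0$ by (\ref{typeB}). Lemma \ref{weier}(i), applied to the opposite ring of $\widehat\cO[\theta;\alpha]$, gives $p=bc$ over $\widehat\cO$ with $c$ monic of degree $\deg\overline p$. Thus $\deg b>0$ and $\deg\overline b=0$. So $\widehat W$ has the non-zero submodule
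\[ Y=\widehat Tc/\widehat Tp\cong\widehat T/\widehat Tb, \]
and $\mu(Y)>0$. By Lemma \ref{local}(1) there is a difference module $U$ over $K$ with $\widehat U\cong Y\otimes_{\widehat K}\Omega$. By Lemma \ref{local}(2), $\Ext^1_T(W,U)\neq0$. But every composition factor of $U$ has positive slope, and this contradicts Theorem \ref{dimone}(c).

\emph{Step 3: \cW{} holds.} Let $z$ be unimodular. After removing a power of $\theta$ on the left, we may assume that its constant term is non-zero. Suppose that, in a composition series of $T/Tz$, a factor of positive slope lies immediately below one of non-positive slope. By Theorem \ref{dimone}(c) the two can be interchanged. So there is a maximal chain
\[ Tz=Tg_0\subset Tg_1\subset\cdots\subset Tg_r=T \]
whose first $s$ factors have non-positive slope, and whose remaining factors have positive slope.

Choose each $g_i$ unimodular with non-zero constant term, with $g_0=z$ and $g_r=1$; the case $r=0$ is trivial. Write $g_{i-1}=p_ig_i$. Then $p_i\in K[\theta;\alpha]$ has non-zero constant term. As $(\cO/\fm)[\theta;\alpha]$ is a domain, Gauss's argument shows that $p_i$ is a unimodular element of $\cO[\theta;\alpha]$.

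Now $z=p_1\cdots p_r$ and $Tg_i/Tg_{i-1}\cong T/Tp_i$. By (\ref{typeB}) and Step 2, $\deg\overline{p_i}=\deg p_i$ for $i\leq s$, and $\deg\overline{p_i}=0$ for $i>s$. So $p_1\cdots p_s$ is a left factor of $z$ of degree $\deg\overline z$ whose leading coefficient is a unit. Multiplying it on the right by a unit makes it monic.
\end{proof}

\begin{ex}\label{rational}
Let $k$ be any field, $D=k[X]_{\langle X\rangle}$ and $\alpha(X)=qX$, with $q\in k^*$ not a root of unity. A factorisation
\[ 1+\theta+X\theta^2=(\theta+h)(b_0+b_1\theta) \]
would give $hb_0=1$, $b_1=q^{-1}X$ and $b_0\alpha(b_0)-b_0=-q^{-1}X$. As a rational function, the left side of the last equation has degree at least $2$ if $\deg b_0>0$, and at most $0$ otherwise. So \cW{} fails. Applying Theorem \ref{converse} to $\alpha$ and $\alpha^{-1}$, we see that $(\diamond)$ fails on both sides.
\end{ex}

\section{$(\diamond)$ for $\C\{X\}[\theta;\alpha]$}\label{analytic}

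Let $R=\C\{X\}$, with quotient field $K$, and let $\alpha(g)=g\circ\phi$, where $\phi=qX+\cdots$. Let $\psi$ be the compositional inverse of $\phi$, and $\psi^n$ its $n$th iterate. Define the operator $\cL=X\alpha^{-1}$. Then
\begin{equation}\label{iterate}
\cL^nb=(\cL^n1)\cdot(b\circ\psi^n)\in X^nR\qquad(b\in R,\ n\geq0),
\end{equation}
and $\cL^n1\neq0$.

\subsection{From $(\diamond)$ to bounded iterates}
The next proof exploits polynomial dependence on a parameter. This device goes back to Hartogs, and was applied to small divisor problems by Ilyashenko and P\'erez-Marco; see \cite{PM}.

\begin{lemma}\label{radius}
Suppose that $S$ satisfies left $(\diamond)$, and let $b\in R$. Then the series $\cL^nb$, $n\geq0$, converge on a common disc about $0$.
\end{lemma}
\begin{proof}
Let $\lambda\in\C^*$ and $f=1-(\lambda X)^{-1}\theta$. The only right factor of $f$ with positive degree and constant term $1$ is $f$ itself, and $(\lambda X)^{-1}\notin R$. So $f(K)=K$ by Theorem \ref{dimone}(d). Hence $1-\lambda\cL=-\lambda Xf\theta^{-1}$ is surjective on $K$. It is injective on $\C((X))$, so the formal solution
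\[ \sum_{n\geq0}\lambda^n\cL^nb=\sum_{m\geq0}p_m(\lambda)X^m \]
of $(1-\lambda\cL)y=b$ is convergent. This is also true for $\lambda=0$. By (\ref{iterate}), $p_m$ is a polynomial of degree at most $m$.

The closed sets $\{\lambda:|p_m(\lambda)|\leq N^{m+1}\text{ for all }m\}$, for $N=1,2,\dots$, therefore cover $\C$. By Baire's theorem, one of them contains a disc $|\lambda-\lambda_0|\leq\delta$ with $0<\delta\leq1$. Cauchy's estimates at $\lambda_0$, followed by re-expansion about $0$, bound every coefficient of $p_m$ by
\[ (m+1)N^{m+1}\bigl((1+|\lambda_0|)/\delta\bigr)^m. \]
The coefficient of $\lambda^n$ in $p_m$ is the coefficient of $X^m$ in $\cL^nb$, and the lemma follows.
\end{proof}

\begin{proposition}\label{stable}
If $S$ satisfies left $(\diamond)$, then there is a disc about $0$ on which all the $\psi^n$, $n\geq0$, converge and have modulus less than $1$.
\end{proposition}
\begin{proof}
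Let $b=\sum_{j\geq1}X^{j!}$, which has the unit circle as natural boundary. Apply Lemma \ref{radius} to $1$, $X$ and $b$, and let $\mathbb D$ be an open disc which serves for all three. Fix $n$. By (\ref{iterate}), the germs $\psi^n$ and $b\circ\psi^n$ extend to meromorphic functions $F$ and $G$ on $\mathbb D$.

Let $\mathcal U$ be the component of $\{x\in\mathbb D:|F(x)|<1\}$ containing $0$. By the identity theorem $G=b\circ F$ on $\mathcal U$. We must show that $\mathcal U=\mathbb D$.

If not, the boundary $\Gamma$ of $\mathcal U$ in $\mathbb D$ is non-empty, and $|F|=1$ on $\Gamma$. An isolated point of $\Gamma$ would have a punctured neighbourhood inside $\mathcal U$, contrary to the maximum principle. As $F$ is not constant, some $x\in\Gamma$ therefore has $F'(x)\neq0$.

Choose a neighbourhood $\mathcal N\subseteq\mathbb D$ of $x$ which $F$ maps biholomorphically onto a disc centred at $F(x)$. The set $\mathcal N\cap\{|F|<1\}$ is connected and meets $\mathcal U$, so it lies in $\mathcal U$. Hence $G\circ(F|_{\mathcal N})^{-1}$ continues $b$ meromorphically across an arc of the unit circle, and so holomorphically across a smaller arc. This is a contradiction.
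\end{proof}

\subsection{Proof of Theorem \ref{germs}}
Passing to $S^{\mathrm{op}}$ replaces $\phi$ by $\psi$ and $q$ by $q^{-1}$. So it suffices to prove that
\[ S\text{ satisfies left }(\diamond)\iff|q|\geq1\text{ and }\phi\text{ is linearisable}. \]
Indeed, by Koenigs' theorem $\phi$ is always linearisable when $|q|\neq1$; see \cite[Chapter II]{CG}.

Suppose that $|q|\geq1$ and that $h\circ\phi=qh$ with $h=X+\cdots$. Then $R=\C\{h\}$, and in the coordinate $h$ the automorphism $\alpha$ has the form in Lemma \ref{weier}(ii). So left $(\diamond)$ holds by Proposition \ref{suff}.

Conversely, assume left $(\diamond)$. By Proposition \ref{stable} and Cauchy's estimate, the numbers $(\psi^n)'(0)=q^{-n}$ are bounded. Thus $|q|\geq1$, and only the case $|q|=1$ remains. Here we use the classical averaging argument \cite[Chapter II]{CG}. The functions
\[ h_N=\frac1N\sum_{j=0}^{N-1}q^j\psi^j \]
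are bounded by $1$ on a fixed disc, with $h_N(0)=0$ and $h_N'(0)=1$. Near $0$ they satisfy
\[ q\,(h_N\circ\psi)-h_N=\frac{q^N\psi^N-X}{N}\longrightarrow0. \]
By Montel's theorem a subsequence converges locally uniformly to some $h=X+\cdots\in R$, and $q\,(h\circ\psi)=h$. So $h\circ\phi=qh$, and $\phi$ is linearisable. \qed

\end{document}
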